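\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{{(n)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{Algorithm}{Algorithm}

\begin{document}

\title{Discretization error\\ for the convex hull of a Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convex hull of a Brownian path in $\R^d$ is commonly replaced by the hull of its positions at the times $i/n$. We determine the asymptotic law of the Hausdorff distance $\Delta^\n$ between the two sets for every $d\ge2$. For standard Brownian motion, $2n(\Delta^\n)^2-(d-1)\log\log n+\frac12\log\log\log n$ converges to a Gumbel variable with an explicit shift, so the one-dimensional rate $n^{-1/2}$ fails. Any drift, non-singular covariance matrix and norm are allowed. We also show that inflating the discrete hull halves the error, and that no procedure based on the same observations does asymptotically better.
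\end{abstract}

\maketitle

\section{Introduction}
Consider a Brownian motion $X$ in $\R^d$, its convex hull and the hull of its skeleton:
\[K=\conv\{X_t:t\in[0,1]\},\qquad K^\n=\conv\{X_{i/n}:i=0,\ldots,n\}.\]
The set $K$ is the multivariate counterpart of the interval between the infimum and the supremum. In ecology it models the home range of an animal, and $K^\n$ is the polygon drawn around the recorded positions; see~\cite{MCR} for a survey. We study the Hausdorff distance $\Delta^\n=d_H(K,K^\n)$, which bounds the discretization error of all Lipschitz functionals of the hull at once.

Let $\Sp$ be the unit sphere and let $h_A(u)=\sup_{y\in A}\ip uy$. For the Euclidean distance,
\begin{equation}\label{eq:support}
\Delta^\n=\max_{u\in\Sp}\bigl(h_K(u)-h_{K^\n}(u)\bigr)
=\max_{u\in\Sp}\Bigl(\sup_{t\le1}\ip u{X_t}-\max_{i\le n}\ip u{X_{i/n}}\Bigr).
\end{equation}
Each single direction is well understood. Asmussen, Glynn and Pitman~\cite{AGP} found the weak limit of $\sqrt n$ times the expression in brackets, and Ivanovs~\cite{Iv} extended this to L\'evy processes by zooming in at the supremum. The errors at finitely many extrema over disjoint time intervals are asymptotically independent~\cite[Lem.~1]{AI}. The local picture of a multivariate process at its extremum in a fixed direction is described in~\cite{IT}.

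For the hull as a whole, the existing error estimates concern expected values, such as the mean perimeter and area~\cite{GLM} and the mean volume~\cite{Eldan}. In~\cite{Eldan} the Hausdorff error of Poisson sampling is shown to vanish, without a rate. Limit laws for the Hausdorff error are available for hulls of independent points~\cite{BHB}. For the Brownian hull with $d\geq2$ even the order of $\Delta^\n$ has, to our knowledge, been unknown. One direction in~\eqref{eq:support} gives the lower bound $n^{-1/2}$, and linear interpolation of the path gives the upper bound $\sqrt{\log n/n}$.

Neither bound is sharp, and the reason is easy to see. By~\cite{KVZ} the mean number of vertices of $K^\n$ is asymptotic to
\[\mu_n=\frac{2(\log n)^{d-1}}{(d-1)!}.\]
Near each vertex the path leaves $K^\n$ by an amount of order $n^{-1/2}$ with a Gaussian tail. The largest of $\mu_n$ independent amounts of this kind has order $\sqrt{\log\log n/n}$. Three things stand between this guess and a proof. The normal directions at the vertices are selected by the path, so that results for a fixed direction do not apply to them. The number of vertices that matter must be close to its mean. Finally, the path may also leave $K^\n$ away from the vertices.

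As for notation, $\sigma$ is the uniform distribution on $\Sp$ and $|\cdot|$ is the Euclidean norm. The standard normal density and tail are $\varphi$ and $\overline\Phi$, and $\G_n$ is the $\sigma$-field generated by $X_{i/n}$, $i\le n$. We assume $d\ge2$ throughout.

\section{The main result}
Suppose that $X$ has an arbitrary constant drift and a covariance matrix $\Sigma$ with eigenvalues $\alpha_1=\cdots=\alpha_r>\alpha_{r+1}\ge\cdots\ge\alpha_d>0$, where $1\le r\le d$. Put
\[\Lambda_n=(d-1)\log\log n,\qquad
c_\Sigma=\frac{2\,\Gamma(d/2)}{\sqrt\pi\,(d-1)!\,\Gamma(r/2)}\prod_{i>r}\Bigl(\frac{\alpha_1}{\alpha_i}-1\Bigr)^{-1/2}.\]

\begin{theorem}\label{thm:main}
For the Euclidean Hausdorff distance and every $t\in\R$,
\[\p\Bigl(\frac{2n}{\alpha_1}(\Delta^\n)^2-\Lambda_n+\frac{d-r+1}2\log\Lambda_n-\log c_\Sigma\le t\Bigr)\to\exp(-\ee^{-t})\]
as $n\to\infty$. The limit is unchanged by conditioning on an event of positive probability, that is, the convergence is R\'enyi mixing. Moreover, for every $p>0$,
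\[\e(\Delta^\n)^p\sim\Bigl(\frac{\alpha_1(d-1)\log\log n}{2n}\Bigr)^{p/2}.\]
\end{theorem}

For standard planar Brownian motion the centring of $2n(\Delta^\n)^2$ is thus
\[\log\log n-\tfrac12\log\log\log n+\log(2/\sqrt\pi).\]

Theorem~\ref{thm:main} comes from a statement about the error given the observations. Let $d_H$ now be defined by any norm on $\R^d$, with unit ball $\mathbb B$. Write $w=h_{\mathbb B}$ for the dual norm and $w_0=\min_\Sp w$. For compact convex sets we have $d_H(A,A')=\max_\Sp|h_A-h_{A'}|/w$. Define
\[q(x)=\int_\Sp2\overline\Phi\bigl(2xw(u)\bigr)\,\sigma(\D u),\qquad x\ge0.\]

\begin{theorem}\label{thm:cond}
Let $X$ be any continuous process on $[0,1]$ whose law is absolutely continuous with respect to that of standard Brownian motion in $\R^d$. Then, for any norm,
\begin{equation}\label{eq:cond}
\sup_{x\ge0}\Bigl|\p\bigl(\sqrt n\,\Delta^\n\le x\,\big|\,\G_n\bigr)-\ee^{-\mu_nq(x)}\Bigr|\to0\qquad\text{in probability.}
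\end{equation}
\end{theorem}

Some comments are in order. For the Euclidean norm, \eqref{eq:cond} says that $2\sqrt n\Delta^\n$ behaves as the largest modulus of $\mu_n$ independent standard normal variables. The approximating law is deterministic, so in the limit the observations say nothing about the size of the error. Since $\log q(x)\sim-2w_0^2x^2$ as $x\to\infty$, we also have
\begin{equation}\label{eq:lln}
\Delta^\n/a_n\to1\ \text{ in probability},\qquad a_n=\frac1{w_0}\sqrt{\frac{\Lambda_n}{2n}}.
\end{equation}

\begin{remark}
A linear change of coordinates only changes the norm. Hence Theorem~\ref{thm:cond} covers diffusions with a constant non-singular diffusion matrix to which Girsanov's theorem applies, such as Ornstein--Uhlenbeck processes. Processes with jumps are not treated here.
\end{remark}

The set $K^\n$ always lies inside $K$, and \eqref{eq:lln} suggests the following correction.
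\begin{Algorithm}\label{alg}
Compute $K^\n$ from the observations and return $K^\n+\frac12a_n\mathbb B$.
\end{Algorithm}
In Section~\ref{sec:opt} we prove that this halves the error and is asymptotically optimal.

\section{Proof of the main result}\label{sec:proof}
We first work with a standard Brownian motion $B$. By scaling we let it run over $[0,n]$ and observe the walk $S_k=B_k$ with steps $\xi_k=S_k-S_{k-1}$. The two hulls keep their names, and $\sqrt n\Delta^\n$ becomes $H=d_H(K,K^\n)$. We write $L=\log n$ and take $n$ large. The constants $C,c>0$ may change from line to line. They depend only on $d$, the norm and parameters declared to be fixed.

Two classical facts about the one-dimensional walk $\ip uS$ will be used. By Sparre Andersen's theorem~\cite[Ch.~XII]{Feller}, it stays non-positive for $k$ steps with probability $g_k=4^{-k}\binom{2k}k\asymp(k+1)^{-1/2}$, and $\sum_{i=0}^kg_ig_{k-i}=1$. Furthermore~\cite{Kozlov},
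\begin{equation}\label{eq:ballot}
\p\Bigl(\max_{j\le k}\ip u{S_j}\le z\Bigr)\le\frac{C(1+z)}{\sqrt{k+1}},\qquad z\ge0.
\end{equation}

For $1\le k\le n$, delete the $k$th step and view the remaining walk from the junction:
\[Z^k_j=S_{k+j}-S_k\quad(1\le j\le n-k),\qquad Z^k_{-j}=S_{k-1-j}-S_{k-1}\quad(1\le j\le k-1).\]
The two halves of $Z^k$ are independent standard Gaussian walks. They are independent of the deleted piece $\beta^k=(B_{k-1+t}-B_{k-1})_{t\in[0,1]}$. Let
\[N_k=\{u\in\Sp:\ip u{Z^k_j}\le0\text{ for all }j\},\]
and define $N_k^m\supset N_k$ in the same way using only $|j|\le m$. The points of the walk are in general position. So, almost surely, $N_k\ne\emptyset$ exactly when the junction is a vertex of the hull of the shortened walk. In that case $N_k$ is the set of outer unit normals at this vertex, and it is connected and has positive measure.

Given $B$, choose independent points $u_k$, uniform on the non-empty sets $N_k$. By rotation invariance, conditionally on $N_k\neq\emptyset$ the point $u_k$ has law $\sigma$ and is independent of $\beta^k$.

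\begin{lemma}\label{lem:count}
For any hyperplane $\Pi$ through the origin and $1\le m\le n$,
\begin{gather}
\nu_n:=\sum_k\p(N_k\ne\emptyset)\sim\mu_n,\qquad \sum_k\p(N_k\cap\Pi\ne\emptyset)\le CL^{d-2},\label{eq:count}\\
\sum_k\p(\emptyset\ne N_k\ne N_k^m)\le CL^{d-2}\bigl(1+\log(n/m)\bigr).\label{eq:local}
\end{gather}
\end{lemma}
\begin{proof}
The walk $Z^k$ has the law of an $(n-1)$-step walk seen from its point with index $k-1$. So $\nu_n$ is the mean number of vertices of the hull of such a walk, and this is asymptotic to $\mu_n$ by~\cite[Sec.~1.2]{KVZ}. The same result for the projection of the walk on $\Pi$ gives the second claim.

By~\cite{VZ}, see also~\cite[Sec.~1.3]{KVZ}, the points with indices $i_1<\cdots<i_d$ span a facet with probability
\[2g_{i_1}g_{n-1-i_d}\prod_{j<d}(i_{j+1}-i_j)^{-1}.\]
Summing over translates, the mean number of facets with prescribed gaps $i_{j+1}-i_j$ is twice the product of the reciprocal gaps. Hence the mean number of facets with some gap exceeding $m/d$ is at most $CL^{d-2}(1+\log(n/m))$.

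The normal cone at a vertex is determined by the edges at that vertex. If $\emptyset\neq N_k\ne N_k^m$, one of these edges joins indices more than $m$ apart, and so it lies in a facet of the kind just counted. Each facet has $d$ vertices, and \eqref{eq:local} follows.
\end{proof}

The next lemma says that few normal cones are much smaller than the average. It lets us pass from a fixed direction to the directions selected by the path.

\begin{lemma}\label{lem:fat}
For fixed $\eta\in(0,1)$,
\[\sum_k\p\bigl(N_k\ne\emptyset,\ \sigma(N_k)<L^{1-d-\eta}\bigr)\le CL^{d-1-c}.\]
\end{lemma}
\begin{proof}
Let $\gamma=\eta/(2d)$ and $\delta=L^{-1-\gamma}$. Take $e\in\Sp$ and put $U=\{u\in\Sp:\ip ue\ge1/2\}$. We write $Z=Z^k$ and consider $E_k=\{N_k\cap U\ne\emptyset\}$ together with two of its subevents. The event $F_k(\rho)$ is that $N_k$ contains a cap of angular radius $\rho$ centred in $U$. The event $E_k(T)$, for $T\ge1$, is that some $u\in N_k\cap U$ satisfies
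\begin{equation}\label{eq:trans}
|Z_j-\ip u{Z_j}u|\le T\sqrt{|j|}\qquad\text{for all }j.
\end{equation}

Put $Z'_j=Z_j-\delta\sqrt{|j|}\,e$. Suppose that $E_k(T)$ occurs with the vector $u$, and let $v\in\Sp$ make an angle $\theta\le\delta/(4T)$ with $u$. Then $\ip ve\ge1/4$ and
\[\ip v{Z'_j}\le(\theta T-\delta/4)\sqrt{|j|}\le0.\]
Thus $F_k(\delta/(4T))$ occurs for $Z'$.

The law of $Z'$ has density $\exp(\delta G-\delta^2\varsigma^2/2)$ with respect to that of $Z$. Here $G$ is a linear function of the steps with variance
\[\varsigma^2\le2\sum_{j\le n}(\sqrt j-\sqrt{j-1})^2\le3L.\]
Under the law of $Z'$ its mean is $\delta\varsigma^2\le L$, so it exceeds $6L$ with probability at most $n^{-4}$. Therefore $\p(E_k(T))\le\ee^{6\delta L}\p(F_k(\delta/(4T)))+n^{-4}$, and \eqref{eq:count} gives
\begin{equation}\label{eq:boot}
\sum_k\p\bigl(E_k\setminus F_k(\delta/(4T))\bigr)\le\sum_k\p\bigl(E_k\setminus E_k(T)\bigr)+CL^{d-1-\gamma}.
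\end{equation}

We apply this twice. For $T=L$ the sum on the right is at most $Cn^2\ee^{-cL^2}$. With $\rho_1=\delta/(4L)$ we get $\sum_k\p(E_k\setminus F_k(\rho_1))\le CL^{d-1-\gamma}$.

Now take $T=L^\gamma$. On $F_k(\rho_1)\setminus E_k(T)$ the set $N_k\cap U$ has measure at least $c\rho_1^{d-1}$, and all its points violate \eqref{eq:trans}. For a fixed $u$, condition \eqref{eq:trans} is independent of $\{u\in N_k\}$. It fails with probability at most $CL\ee^{-cT^2}$, by the maximal inequality on dyadic ranges of $j$. Also $\sum_k\p(u\in N_k)=\sum_kg_{k-1}g_{n-k}=1$. Integrating over $u$, we find
\[\sum_k\p\bigl(F_k(\rho_1)\setminus E_k(T)\bigr)\le C\rho_1^{1-d}L\ee^{-cL^{2\gamma}}\to0.\]
So the right side of \eqref{eq:boot} is at most $CL^{d-1-\gamma}$ for $T=L^\gamma$ as well. A cap of radius $L^{-1-2\gamma}/4$ has measure at least $L^{1-d-\eta}$ for large $n$, and finitely many sets $U$ cover $\Sp$.
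\end{proof}

We next zoom in at the maxima in two directions at once. From now on
\[R=\ee^{\sqrt L},\qquad m=\lfloor n/R^6\rfloor.\]
For fixed $u$, let $\tau_u$ be the a.s.\ unique index maximizing $\ip u{S_j}$ over $0\le j\le n$. Let $W_u=(\xi_{\tau_u+j})_{|j|\le m+1}$, with a dummy symbol for steps that do not exist. The proof below starts from the classical decomposition of a walk into ladder excursions on both sides of its maximum; see~\cite{Feller,Tanaka,Bertoin}.

\begin{lemma}\label{lem:dec}
\textup{(a)} For each $u\in\Sp$, the probability that $u\in N_k^m\setminus N_k$ for some $k\in\{\tau_u,\tau_u+1\}\cap[1,n]$ is at most $CR^{-1/2}$.

\textup{(b)} Let the angle $\theta$ between $u,v\in\Sp$ lie in $[L^{-1/5},\pi-L^{-1/5}]$. Then the law of $(W_u,W_v)$ is within total variation distance $C\exp(-cL^{1/10})$ of a product measure.
\end{lemma}
\begin{proof}
Call a finite sequence of steps a \emph{rise} if its last partial sum has a positive $u$-component and the earlier ones have negative $u$-components. Reversing the order and the signs of the steps of a rise gives a \emph{fall}. Stopping a Gaussian walk when its $u$-component first becomes positive defines a random rise, and hence a random fall. The length of each exceeds $j$ with probability $g_j$. Almost every $n$-step path is, in a unique way, a string of rises followed by a string of falls, and the two strings meet at $\tau_u$.

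Let $\ell=\lceil\sqrt{mR}\rceil$ and $M=n/R^4$. Let $\omega$ consist of $\ell$ random rises followed by $\ell$ random falls, all independent, and let $|\omega|$ be its number of steps. Truncating the $2\ell$ lengths at $M$ and using Markov's inequality gives
\[\p(|\omega|>M)\le C\ell/\sqrt M\le CR^{-1/2}.\]
Both halves of $\omega$ have more than $m+1$ steps, except with probability at most $2(1-g_{m+1})^\ell\le2\ee^{-c\sqrt R}$.

Let $\widetilde S$ be an $n$-step Gaussian walk independent of $\omega$. On $\{|\omega|\le n\}$, keep its first $n-|\omega|$ steps and insert $\omega$ at their maximum in direction $u$. This maps the pairs ($\omega$, retained steps) bijectively onto the $n$-step paths with at least $\ell$ rises and $\ell$ falls. The map only permutes steps, and the density of a pair is the product of the Gaussian densities of its $n$ steps. So the resulting subprobability law is a restriction of the law of $S$. We may therefore assume that $S$ is obtained by this insertion whenever $|\omega|\le n$.

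(a) Suppose that $u\in N_k^m\setminus N_k$ for $k=\tau_u$. Since $u\notin N_k$, the last rise has at least two steps, and so it starts higher than $S_{k-1}$ in direction $u$. Since $u\in N_k^m$, it must have more than $m$ steps. This has probability at most $g_m+\p(|\omega|>n)\le CR^{-1/2}$. The case $k=\tau_u+1$ is symmetric.

(b) Outside an event of probability $CR^{-1/2}$, the window $W_u$ agrees with a function of $\omega$. It remains to show that $W_v$ is likely to equal the corresponding window $\widetilde W_v$ of $\widetilde S$. Let $\tilde\tau_u,\tilde\tau_v$ be the maximizing indices of $\widetilde S$ on $[0,n]$, and put
\[h^\pm=\max_{j\ge0}\ip v{\widetilde S_{\tilde\tau_u\pm j}-\widetilde S_{\tilde\tau_u}}\ge0,\qquad\rho=L\sqrt M,\]
where the indices stay in $[0,n]$. Consider the following conditions:
\begin{enumerate}
\item[(i)] $|\omega|\le M$ and $\tilde\tau_u,\tilde\tau_v\in[2M,n-2M]$;
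\item[(ii)] $|S_i-S_j|\le L\sqrt{|i-j|}$ for all $i,j\le n$, and the same holds for $\widetilde S$;
\item[(iii)] $|h^+-h^-|>3\rho$.
\end{enumerate}
Assume all three. The insertion takes place at $\tilde\tau_u$. The inserted piece stays within $\rho$ of $\widetilde S_{\tilde\tau_u}$, and it translates the later part of the path by at most $\rho$. By (i) and (iii), the maximum of $S$ in direction $v$ is therefore attained at the image of $\tilde\tau_v$. By (ii) and (iii) we have $|\tilde\tau_v-\tilde\tau_u|>9M$. Hence neither the insertion nor the truncation touches the window, and $W_v=\widetilde W_v$.

As $\p(\tilde\tau_u=i)=g_ig_{n-i}$, condition (i) fails with probability at most $CR^{-1/2}$. Condition (ii) fails with probability at most $Cn^2\ee^{-cL^2}$. Suppose that (ii) holds and (iii) fails. With $y=\sqrt n/R$ we distinguish two cases.

First let $h^+>y$; the case $h^->y$ is the same. By (ii), $h^+$ equals the corresponding maximum $h^+_*$ over $j\ge j_0=\lfloor y^2/L^2\rfloor$. Write $v=u\cos\theta+u'\sin\theta$ with $u'\perp u$. Condition on the walk $\ip u{\widetilde S}$ and on all steps of $\ip{u'}{\widetilde S}$ except the $j_0$ steps following $\tilde\tau_u$. Then $h^-$ is fixed, while on $\{\tilde\tau_u+j_0\le n\}$ the variable $h^+_*$ is normal with variance $j_0\sin^2\theta$. So this case has probability at most
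\[\frac{C\rho}{\sqrt{j_0}\sin\theta}\le\frac{CL^3}R.\]

Now let $h^+,h^-\le y$. Consider the multiples $k$ of $J=\lfloor y^2\rfloor$ in $[J,n-J]$, and the events
\[D_k(u)=\Bigl\{\max_{j\le n}\ip u{\widetilde S_j-\widetilde S_k}\le3Ly\Bigr\}.\]
Some such $k$ is within $2J$ of $\tilde\tau_u$, and for it both $D_k(u)$ and $D_k(v)$ occur, by (ii). From \eqref{eq:ballot} we have $\p(D_k(u))\le CL^2y^2/\sqrt{k(n-k)}$. These bounds sum to at most $CL^2$, and each is at most $CL^2/R\le R^{-1/2}$.

The step sequences of $\ip u{\widetilde S}$ and $\ip v{\widetilde S}$ are standard Gaussian vectors $G,G'$ with cross-covariance $(\cos\theta)I$. Nelson's hypercontractive inequality~\cite{Nelson} gives $\e f_1(G)f_2(G')\le\|f_1\|_p\|f_2\|_p$ for $p=1+|\cos\theta|$. Since $2/p\ge1+L^{-2/5}/8$,
\[\sum_k\p\bigl(D_k(u)\cap D_k(v)\bigr)\le\sum_k\p(D_k(u))^{2/p}\le CL^2\exp(-L^{1/10}/16).\]
Adding up the exceptional probabilities completes the proof.
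\end{proof}

\begin{lemma}\label{lem:conc}
Let $f$ be a measurable function with values in $[0,1]$, and let
\[\Xi=\sum_k\ind{N_k\ne\emptyset}f(N_k,\xi_k).\]
Then $\e|\Xi-\e\Xi|\le CL^{d-1-c}$, with constants that do not depend on $f$.
\end{lemma}
\begin{proof}
The idea is to write $\Xi$ as an integral over directions. Put $s=L^{1-d-1/20}$. Let $f_k=f(N_k^m,\xi_k)/\sigma(N_k^m)$ if $\sigma(N_k^m)\ge s$, and $f_k=0$ otherwise. Define
\[Y'(u)=\sum_kf_k\ind{u\in N_k},\qquad Y(u)=\sum_kf_k\ind{u\in N_k^m,\ \tau_u\in\{k-1,k\}}.\]
The difference between $\Xi$ and $\int Y'\D\sigma=\sum_kf_k\sigma(N_k)$ is at most the number of non-empty $N_k$ with $N_k\ne N_k^m$ or $\sigma(N_k)<s$. By \eqref{eq:local} and Lemma~\ref{lem:fat}, this number has mean at most $CL^{d-1-c}$.

For fixed $u$, the relation $u\in N_k$ implies $\tau_u\in\{k-1,k\}$ a.s. Hence $0\le Y'(u)\le Y(u)\le2/s$, and Lemma~\ref{lem:dec}(a) gives $\e\int(Y-Y')\D\sigma\le Cs^{-1}R^{-1/2}\to0$.

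Finally, $Y(u)$ is a function of $u$ and $W_u$. The pairs $(u,v)$ excluded in Lemma~\ref{lem:dec}(b) have measure at most $CL^{-1/5}$. Integrating the covariances, we obtain
\[\operatorname{Var}\int Y\D\sigma\le Cs^{-2}\bigl(L^{-1/5}+\exp(-cL^{1/10})\bigr)\le CL^{2(d-1)-1/10}.\qedhere\]
\end{proof}

Fix $\lambda>0$, and let $x=x_n$ solve $\mu_nq(x)=\lambda$. Then $2w_0^2x^2\sim(d-1)\log L$, so that
\begin{equation}\label{eq:kappa}
\kappa:=\ee^{-2w_0^2x^2}=L^{1-d+o(1)}.
\end{equation}
For $y>0$ the event $\{H>y\}$ is the union over $k$ of the events
\[A_k(y)=\Bigl\{\max_{t\in[k-1,k]}\ip u{B_t}>h_{K^\n}(u)+yw(u)\text{ for some }u\in\Sp\Bigr\}.\]
The last lemma accounts for all such exceedances, including those far from any vertex.

\begin{lemma}\label{lem:upper}
We have $\limsup_n\sum_k\p(A_k(x))\le\lambda$. Moreover, $\p(H>y)\le C\mu_n\ee^{-cy^2}$ for all $y>0$.
\end{lemma}
\begin{proof}
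Cut $\Sp$ by the hyperplanes $\{z\in\R^d:z_i=(l/l_0)z_j\}$, where $i\ne j$, $l_0=\lceil x^3\rceil$ and $l=-l_0,\ldots,l_0$. There are at most $Cx^3$ hyperplanes. They produce at most $x^C$ closed cells, each of diameter at most $Cx^{-3}$. In each cell $Q$ pick a point $e$, and define
\[\Psi_n(s)=\sum_k\p\bigl(\exists u\in Q:\ \ip u{Z_j^k-se}\le0\text{ for all }j\bigr),\qquad s\ge0.\]
A set $N_k$ that meets $Q$ either meets one of the hyperplanes or lies in $Q$, and in the latter case $u_k\in Q$. So \eqref{eq:count} yields
\[\Psi_n(0)\le\nu_Q:=\sigma(Q)\nu_n+Cx^3L^{d-2}.\]
For the same cell and integer $s\geq 1$, this argument also gives $\Psi_{n+2s}(0)\le C(1+s)^{d-1}\nu_Q$. We claim that
\begin{equation}\label{eq:offset}
\Psi_n(s)\le\nu_Q\ee^{Cs},\qquad s\ge0.
\end{equation}

Let first $s\ge1$ be an integer, and put $s$ new independent steps at the start of each half of $Z^k$. With probability at least $c^s$ all of them lie within distance $1$ of $-3e$. Their $u$-components are then at most $-1$ for every $u\in Q$. Hence $c^s\Psi_n(s)\le\Psi_{n+2s}(0)$. As $\Psi_n$ is non-decreasing, \eqref{eq:offset} follows for all real $s\ge1$.

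For $s\in(0,1)$, a standard Gaussian vector $G$, a vector $a$ and a Borel set $E$, H\"older's inequality gives
\begin{align*}
\p(G+sa\in E)&=\ee^{-s^2|a|^2/2}\,\e\bigl[\ee^{s\ip aG};G\in E\bigr]\\
&\le\ee^{s|a|^2/2}\,\p(G\in E)^{1-s}\,\p(G+a\in E)^s.
\end{align*}
Subtracting $se$ from every $Z^k_j$ shifts only the first step of each half, so here $|a|^2\le2$. Summing over $k$ and using H\"older's inequality again, we get $\Psi_n(s)\le\ee^s\Psi_n(0)^{1-s}\Psi_n(1)^s$. This proves \eqref{eq:offset}.

Write $\beta=\beta^k$, $\beta^*=\max_t|\beta_t|$ and
\[b^-(u)=\max_t\ip u{\beta_t},\qquad b^+(u)=b^-(u)-\ip u{\beta_1}.\]
If $A_k(y)$ occurs with the direction $u\in Q$, then
\begin{equation}\label{eq:nec}
b^\pm(u)>yw(u),\qquad\ip u{Z^k_{\pm j}}\le b^\pm(u)-yw(u)\quad\text{for all }j\ge1.
\end{equation}
Since $b^\pm\le2\beta^*$ and $\ip ue\ge1/2$, the event in the definition of $\Psi_n(s)$ occurs with $s=4\beta^*$. Now $\beta$ is independent of $Z^k$, its law does not depend on $k$, and $\sum_Q\nu_Q\le C\mu_n$. Hence, for all $y,t>0$,
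\begin{equation}\label{eq:crude}
\sum_k\p\bigl(A_k(y),\,\beta^*>t\bigr)\le C\mu_n\e\bigl[\ee^{C\beta^*};\beta^*>t\bigr]\le C\mu_n\ee^{-ct^2}.
\end{equation}
The event $A_k(y)$ forces $\beta^*>w_0y$, which proves the second assertion.

By \eqref{eq:crude}, in the first assertion we may assume $\beta^*\le C_1x$ for a large constant $C_1$. The functions $b^\pm-xw$ then vary by at most $\ep=Cx^{-2}$ on $Q$. Put $z=xw(e)-\ep$. If $A_k(x)$ occurs with $u\in Q$, then \eqref{eq:nec} shows that $b^\pm(e)>z$, and that the event defining $\Psi_n(2s)$ occurs with $s=b^-(e)+b^+(e)-2z$.

By the reflection principle, $(b^-(e),b^+(e))$ has density $2(y_1+y_2)\varphi(y_1+y_2)$ on the positive quadrant. By \eqref{eq:offset}, the cell $Q$ therefore contributes at most
\begin{align*}
\nu_Q\int_0^\infty2s(2z+s)\varphi(2z+s)\ee^{Cs}\,\D s
&\le2\nu_Q\varphi(2z)\int_0^\infty s(2z+s)\ee^{-(2z-C)s}\,\D s\\
&=(1+o(1))\,\nu_Q\,2\overline\Phi(2z),
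\end{align*}
uniformly in $Q$. For $u\in Q$ we have $|z-xw(u)|\le Cx^{-2}$, and so $\overline\Phi(2z)\sim\overline\Phi(2xw(u))$ uniformly. The sum over the cells is thus at most $(1+o(1))\nu_nq(x)+x^CL^{d-2}\kappa$. This tends to $\lambda$ by \eqref{eq:count} and \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Consider the subevents of $A_k(x)$ given by
\[I_k=\Bigl\{N_k\ne\emptyset,\ \max_{t\in[k-1,k]}\ip{u_k}{B_t}>h_{K^\n}(u_k)+xw(u_k)\Bigr\}.\]
Put $\pi_k=\p(I_k|\G_n)$ and $p_k=\p(A_k(x)|\G_n)\ge\pi_k$. Since $u_k\in N_k$, the value $h_{K^\n}(u_k)$ is the larger of $\ip{u_k}{S_{k-1}}$ and $\ip{u_k}{S_k}$. By the law of the maximum of a Brownian bridge, on $\{N_k\ne\emptyset\}$ we have
\begin{equation}\label{eq:bridge}
\p(I_k|\G_n,u_k)=\exp\bigl(-2z(z+|\ip{u_k}{\xi_k}|)\bigr)\le\kappa,\qquad z=xw(u_k).
\end{equation}
For a standard normal variable $G$ we have $\e\exp(-2z(z+|G|))=2\overline\Phi(2z)$. Thus $\e\sum_k\pi_k=\nu_nq(x)\to\lambda$.

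The ratio $\pi_k/\kappa$ has the form $\ind{N_k\neq\emptyset}f(N_k,\xi_k)$ with $0\le f\le1$. Lemma~\ref{lem:conc} and \eqref{eq:kappa} therefore give $\sum_k\pi_k\to\lambda$ in mean. By Lemma~\ref{lem:upper} we have $\e\sum_k(p_k-\pi_k)\to0$, so $\sum_kp_k\to\lambda$ in mean as well.

The segment $[S_{k-1},S_k]$ lies in $K^\n$. Hence $p_k$ is at most the probability that a standard Brownian bridge exceeds $w_0x$ in modulus, and this tends to $0$. Given $\G_n$, the events $A_k(x)$ are independent, and so are the events $I_k$. Consequently, in probability,
\begin{equation}\label{eq:poisson}
\p(H\le x|\G_n)=\prod_k(1-p_k)\to\ee^{-\lambda},\qquad\p(\text{no }I_k\text{ occurs}\,|\,\G_n)\to\ee^{-\lambda}.
\end{equation}
Both functions of $x$ in \eqref{eq:cond} are monotone. Applying \eqref{eq:poisson} with $\ee^{-\lambda}$ running over a fine finite grid in $(0,1)$ proves \eqref{eq:cond} for standard Brownian motion.

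Return to the time interval $[0,1]$. Let $\mathbb Q$ have density $D$ with respect to the Wiener measure $\p$, and put $D_n=\e(D|\G_n)$. Then $\e|D-D_n|\to0$. Indeed, this is clear for bounded continuous functions of finitely many values of the path, and these are dense among integrable variables. By Bayes' formula,
\[\e_{\mathbb Q}\sup_x\bigl|\mathbb Q(\sqrt n\Delta^\n\le x|\G_n)-\p(\sqrt n\Delta^\n\le x|\G_n)\bigr|\le\e|D-D_n|.\]
Since convergence in $\p$-probability implies convergence in $\mathbb Q$-probability, \eqref{eq:cond} holds under $\mathbb Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Sigma$ diagonal, and apply Theorem~\ref{thm:cond} to $\Sigma^{-1/2}X$ with the norm $|\Sigma^{1/2}\cdot|$. This remains permissible after conditioning on an event of positive probability, which accounts for the mixing. Here $w(u)=|\Sigma^{-1/2}u|$. With $y=2x^2/\alpha_1$ we have
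\[2x^2w(u)^2=y+y\sum_{i>r}(\alpha_1/\alpha_i-1)(u^{(i)})^2,\]
where the $u^{(i)}$ are the coordinates of $u\in\Sp$. If $r<d$, then under $\sigma$ the last $d-r$ coordinates have a density that is continuous at the origin, with value $\Gamma(d/2)/(\pi^{(d-r)/2}\Gamma(r/2))$. Moreover, $2\overline\Phi(\sqrt{2y})\sim\ee^{-y}/\sqrt{\pi y}$. Laplace's method gives
\[\mu_nq(x)\sim c_\Sigma\,y^{-(d-r+1)/2}\,\ee^{\Lambda_n-y},\qquad y\to\infty,\]
which is immediate when $r=d$. For $y=\Lambda_n-\frac{d-r+1}2\log\Lambda_n+\log c_\Sigma+t$ the right side tends to $\ee^{-t}$, and the Gumbel limit follows.

In the driftless case, the tail bound of Lemma~\ref{lem:upper} shows that all moments of $\Delta^\n/a_n$ are bounded in $n$. A constant drift has a square integrable Girsanov density, so they stay bounded by the Cauchy--Schwarz inequality. Convergence of the moments now follows from \eqref{eq:lln}, where $w_0=\alpha_1^{-1/2}$.
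\end{proof}

\section{On the best possible correction}\label{sec:opt}
Recall that Algorithm~\ref{alg} moves the boundary of $K^\n$ outwards by the same amount everywhere. One might hope to gain more by using the shape of $K^\n$, or the observations inside it. To first order this is impossible.

\begin{proposition}\label{prop:opt}
In the setting of Theorem~\ref{thm:cond},
\[d_H\bigl(K,K^\n+\tfrac12a_n\mathbb B\bigr)/a_n\to\tfrac12\qquad\text{in probability.}\]
For any $\G_n$-measurable non-empty compact sets $\widehat K_n$ and any $\ep\in(0,1/2)$,
\[\p\bigl(d_H(K,\widehat K_n)\le(\tfrac12-\ep)a_n\bigr)\to0.\]
\end{proposition}
\begin{proof}
The function $(h_K-h_{K^\n})/w$ takes values in $[0,\Delta^\n]$. So the error of Algorithm~\ref{alg} is at most $\max(a_n/2,\Delta^\n-a_n/2)$. In view of \eqref{eq:lln}, only the second assertion needs a proof. By absolute continuity we may assume that $X$ is a standard Brownian motion. We use the scale and notation of Section~\ref{sec:proof}, with $\lambda$ and $\ep$ fixed.

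Given $\G_n$ and the $u_k$, let $B'$ be a conditionally independent copy of $B$, with hull $K'$. Put $V'=h_{K'}-h_{K^\n}$. For a fixed $u$, the event $\{V'(u)>z\}$ requires a step $k$ of $B'$ with $\beta^*>z$ and $\ip u{Z^k_j}\le2\beta^*$ for all $j$, as in \eqref{eq:nec}. By \eqref{eq:ballot},
\[\p(V'(u)>z)\le C\,\e\bigl[(1+\beta^*)^2;\beta^*>z\bigr]\sum_k\frac1{\sqrt{k(n-k+1)}}\le C\ee^{-cz^2}.\]
For $z=\ep w_0x$ this is at most $CL^{-2\eta}$, with some fixed $\eta\in(0,1)$.

Let $J_k=\{N_k\ne\emptyset,\ V'(u_k)>\ep xw(u_k)\}$. A fixed $u$ lies in at most two of the sets $N_k$ a.s., and $u_k$ is uniform on $N_k$. Discarding the small cones by Lemma~\ref{lem:fat}, we get
\[\sum_k\p(J_k)\le CL^{d-1-c}+2L^{d-1+\eta}\int\p\bigl(V'(u)>\ep w_0x\bigr)\,\sigma(\D u)\le CL^{d-1-c}.\]
By \eqref{eq:bridge} and \eqref{eq:kappa}, it follows that $\sum_k\p(I_k\cap J_k)\le\kappa\sum_k\p(J_k)\to0$.

On $I_k\setminus J_k$ we have $d_H(K,K')>(1-\ep)x$. Hence \eqref{eq:poisson} gives
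\[\limsup_n\p\bigl(d_H(K,K')\le(1-\ep)x\bigr)\le\ee^{-\lambda}.\]
Now $x\sim\sqrt n\,a_n$ for every $\lambda$. Letting $\lambda\to\infty$ and returning to the original scale, we obtain $\p(d_H(K,K')\le(1-2\ep)a_n)\to0$.

Finally, let $P_n=\p(d_H(K,\widehat K_n)\le(\frac12-\ep)a_n\,|\,\G_n)$. By conditional independence and the triangle inequality,
\[\e P_n^2\le\p\bigl(d_H(K,K')\le(1-2\ep)a_n\bigr)\to0,\]
and so $\e P_n\to0$.
\end{proof}

\end{document}
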